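\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Thermal self-energy]{On the thermal self-energy of the electron in the non-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

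\begin{document}

\begin{abstract}
We prove the $T^2$-law for the free energy of a spinless electron in blackbody radiation, for every fine-structure constant $\alpha$ and every ultra-violet cut-off, without dipole approximation or infra-red regularization. At low temperature $T$, the free energy exceeds that of a Maxwell distribution on the exact mass shell by $\pi\alpha T^2/(3m)+O(T^{9/4})$, where $m$ is the renormalized mass. In particular, the mass read off from the partition function agrees with the one defined by the curvature of the mass shell.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An electron exposed to blackbody radiation is shaken by the thermal electric field. Averaged over Planck's distribution, the kinetic energy of this forced motion equals $\pi\alpha T^2/(3m)$, in units where $\hbar=c=k_{\mathrm B}=1$. The effect has been observed as a shift of Rydberg levels \cite{HoHa}. In the elementary computation one inserts the measured mass $m$. One ignores that the electron recoils, and that part of its mass is produced by the very field that shakes it. Non-relativistic quantum electrodynamics allows us to ask precisely whether this is legitimate.

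We consider the Pauli-Fierz operator for a spinless electron of bare mass one,
\begin{equation}\label{PF}
\HH=\tfrac12\big(-i\nabla_x+A(x)\big)^2+\Hf .
\end{equation}
Here $\Hf$ is the field energy, and the quantized vector potential $A$ contains the factor $\sqrt\alpha$ and an ultra-violet cut-off $\Lambda$. Let $E(P)$ be the lowest energy of $\HH$ at total momentum $P$. The renormalized mass is given by $E(P)-E(0)\sim P^2/(2m)$, $P\to0$. Let $Z(\beta)$ be the partition function of $\HH$ per unit volume, divided by that of the free field, at temperature $T=1/\beta$; see \eqref{def-Z}. We compare the two free energies
\begin{equation}\label{def-F}
F(T):=-T\ln Z(\beta),\qquad
F_\sh(T):=-T\ln\int_{\R^3}e^{-\beta E(P)}\frac{d^3P}{(2\pi)^3}.
\end{equation}
They would be equal if the thermal photons did nothing but thermalize the momentum of the dressed electron.

\begin{definition}
We call $F(T)-F_\sh(T)$ the {\em thermal self-energy}. We say that the {\em $T^2$-law holds}, iff
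\begin{equation}\label{law}
F(T)-F_\sh(T)=\frac{\pi\alpha}{3m}\,T^2+o(T^2),\qquad T\downarrow0 .
\end{equation}
\end{definition}

\noindent
Thus the law says that all radiative corrections to the coefficient of $T^2$, and all its dependence on $\Lambda$, are absorbed in $m$. It is the thermodynamic counterpart of Thirring's low-energy theorem for Compton scattering \cite{Th}.

The shift $\pi\alpha T^2/(3m)$ has been derived many times in lowest order perturbation theory; see \cite{Ba,FW,Kn}, and \cite{DH} for relativistic electrons. Ford, Lewis, and O'Connell \cite{FLO} obtained it from the exact solution of a harmonically bound charge in the dipole approximation, and identified it as a shift of the {\em free} energy. The partition function of such oscillator models is studied further in \cite{CK} and, rigorously, by Betz and Castrigiano \cite{BC}; a recent discussion is \cite{Mi}. These exact results depend on the Hamiltonian being quadratic. Corrections to the dipole approximation have been computed perturbatively, e.g., in \cite{Pot}. For the operator \eqref{PF} we know of no earlier proof of \eqref{law}, not even for small $\alpha$. In fact, the regularity of $E$ needed to define $m$ has been established under a smallness condition on $\alpha$ that depends on $\Lambda$ \cite{BCFS,Ch,FP}. For general $\alpha$, Futakuchi \cite{Fu} defines $m$ through an upper limit and proves lower bounds on it.

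In this article we prove the $T^2$-law for \eqref{PF}, {\em for all $\alpha>0$ and $\Lambda>0$}. The term $A^2/2$ alone would give \eqref{law} with the bare mass. The replacement of $1$ by $1/m$ is due to virtual excitations of the photon cloud, which at large coupling is not known explicitly. Moreover, $E(P)$ is not separated from the continuum, and the thermal state contains infinitely many photons.

We split the field at a momentum $\sigma$ slightly larger than $T$. The modes above $\sigma$ are strongly coupled but thermally frozen. The modes below $\sigma$ are thermally excited but can be treated in second order. For the latter step we show that the bare velocity is small on all low-energy states, so that $\sqrt\sigma$ replaces $\alpha$ as the expansion parameter. A sum rule then produces the factor $1/m$. The inductive removal of $\sigma$ follows the pattern of Pizzo's iterative perturbation theory \cite{Pi}; here a compactness argument supplies the spectral gaps. We do not treat spin or external potentials, and our error bounds are not uniform in $\Lambda$.

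Section~\ref{sec-results} contains the definitions and results. The estimates on the infra-red cut-off model used throughout are derived in Section~\ref{sec-tech}. They are applied at zero temperature in Section~\ref{sec-zero} and at positive temperature in Section~\ref{sec-pos}. The appendix deals with the passage between finite and infinite volume.

\section{Models and main results}\label{sec-results}

\subsection{Definition of the models}

\subsubsection{The photon field}
A photon is labeled by a wave vector and one of two polarizations. We write $k$ for the pair and also for the wave vector, and $\int dk$ includes the sum over polarizations. The polarization vectors $\ve(k)$ are $\ve_1=(k_2,-k_1,0)/|k_\perp|$ and $\ve_2=k\times\ve_1/|k|$, where $k_\perp=(k_1,k_2)$. On the axis $k_\perp=0$ we take any real orthonormal pair orthogonal to $k$. The coupling function is
\[
G(k):=\frac{\sqrt\alpha}{2\pi}\,\frac{1_{\{0<|k|\le\Lambda\}}}{|k|^{1/2}}\,\ve(k),
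\]
so that
\begin{equation}\label{radial}
\int G_i(k)G_j(k)f(|k|)\,dk=\delta_{ij}\,\frac{2\alpha}{3\pi}\int_0^\Lambda rf(r)\,dr .
\end{equation}
For $\sigma\ge0$, let $\Fock_\sigma$ be the bosonic Fock space over the photons with $|k|\ge\sigma$. We regard $\Fock_\sigma$ as a subspace of $\Fock_\tau$ if $\tau\le\sigma$. As usual, $a,a^*$ are the annihilation and creation operators, $\Omega$ is the vacuum, and $\Hf=d\Gamma(|k|)$, $\Pf=d\Gamma(k)$, $N=d\Gamma(1)$. If $|f|\le|G|1_{\{|k|\le\sigma\}}$, the standard relative bounds read
\begin{equation}\label{standard}
\|a(f)\eta\|\le C\sqrt\sigma\,\|\Hf^{1/2}\eta\|,\quad
\|a^*(f)\eta\|\le C\sqrt\sigma\,\|(\Hf+\sigma)^{1/2}\eta\| .
\end{equation}
Throughout, $C,c>0$ denote constants that depend only on $\alpha$ and $\Lambda$.

\subsubsection{Fiber Hamiltonians}
With $G_\sigma:=G1_{\{|k|\ge\sigma\}}$ we define, in $\Fock_\sigma$,
\[
v_\sigma(P):=P-\Pf+a(G_\sigma)+a^*(G_\sigma),\qquad
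H_\sigma(P):=\tfrac12v_\sigma(P)^2+\Hf ,
\]
and $E_\sigma(P):=\inf\operatorname{spec}H_\sigma(P)$. The function $E_\sigma$ is radial. For $\sigma=0$ we drop the subscript. We use the following results of Hiroshima \cite[Sections~2 and~3]{Hi}, which hold for all $\alpha$.

\begin{enumerate}
\item[(H1)] $H_\sigma(P)$ is self-adjoint on the domain of $\Pf^2+\Hf$.
\item[(H2)] One can identify $\Fock_\sigma$ with the $L^2$-space of a probability space so that, weakly, $e^{-tH_\sigma(P)}=\mathbf E[e^{iP\cdot X_t}\mathcal K_t]$. Here $X$ is a Brownian motion and $\mathcal K_t$ is a random positivity preserving contraction that does not depend on $P$. In particular, $E_\sigma(P)\ge E_\sigma(0)$.
\item[(H3)] The kernel of $H(0)-E(0)$ has dimension at most one.
\end{enumerate}

\subsubsection{The partition function}
Let $\HH^L$ be the operator \eqref{PF} on the torus $(\R/L\Z)^3$, with the photon modes $k\in(2\pi/L)\Z^3$, $0<|k|\le\Lambda$, and
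\[
A(x):=(2\pi/L)^{3/2}\sum_kG(k)\big(e^{ik\cdot x}a_k+e^{-ik\cdot x}a_k^*\big).
\]
We abbreviate $\int_Ldk:=(2\pi/L)^3\sum_k$ and set
\begin{equation}\label{def-Z}
Z_L(\beta):=\frac{\Tr e^{-\beta\HH^L}}{L^3\,\Tr e^{-\beta\Hf}},\qquad
Z(\beta):=\lim_{L\to\infty}Z_L(\beta).
\end{equation}
The modes above $\Lambda$ would cancel in this quotient. The limit exists and is positive by Lemma~\ref{le-volume}.

In oscillator coordinates, $\HH^L$ is a magnetic Schr\"odinger operator in finitely many variables, with smooth coefficients and a potential bounded below. We apply the Feynman-Kac-It\^o formula \cite{Si} and perform the Gaussian integral over the oscillators. The result is
\begin{equation}\label{FK}
Z_L(\beta)=L^{-3}\int e^{-q_L}\,d\mathcal W ,\qquad
q_L:=\int_Ldk\,|G(k)|^2\sum_{\nu\in2\pi T\Z}w_\nu(k)\,|Y_\nu(k)|^2 ,
\end{equation}
where $\mathcal W$ is the Wiener measure on loops of period $\beta$ in the torus, and
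\[
Y_\nu(k):=\int_0^\beta e^{i(k\cdot x_t-\nu t)}\ve(k)\cdot dx_t,\qquad
w_\nu(k):=\frac{T|k|}{\nu^2+k^2}.
\]
It\^o and Stratonovich integrals agree here because $\ve(k)\cdot k=0$. The weights $w_\nu$ are the Fourier coefficients of the oscillator covariance:
\begin{equation}\label{def-D}
2\sum_\nu w_\nu(k)e^{i\nu t}=D_k(t):=\frac{\cosh(|k|(\beta/2-t))}{\sinh(\beta|k|/2)},\qquad0\le t\le\beta .
\end{equation}
Note that $D_k(t)\le D_k(0)\le1+2T/|k|$.

\subsection{Main results}

To give a meaning to \eqref{law} at arbitrary coupling we need the following preliminary statement.

\begin{proposition}[{\bf Renormalized mass}]\label{prop-mass}
For all $\alpha,\Lambda>0$, there exist $m\in[1,\infty)$ and $\gamma\in\R$ such that
\[
E(P)=E(0)+\frac{P^2}{2m}+\gamma|P|^4+O(|P|^{14/3}),\qquad P\to0 .
\]
\end{proposition}

\begin{proof}
See Section~\ref{sec-zero}.
\end{proof}

\begin{theorem}[{\bf The $T^2$-law}]\label{thm-main}
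For all $\alpha,\Lambda>0$,
\[
F(T)=F_\sh(T)+\frac{\pi\alpha}{3m}\,T^2+O(T^{9/4}),\qquad T\downarrow0 .
\]
The same is true with $-T\ln Z_L(\beta)$ in place of $F(T)$, uniformly in $L\ge T^{-50}$.
\end{theorem}

\begin{proof}
See Section~\ref{sec-pos}.
\end{proof}

\noindent
We have not tried to optimize the exponents $9/4$ and $50$. For a free particle of mass $M$ and rest energy $E_0$, the partition function per volume is $(MT/2\pi)^{3/2}e^{-\beta E_0}$. This suggests a thermodynamic definition of the mass, which turns out to give $m$ again.

\begin{corollary}[{\bf Thermodynamic mass}]
For all $\alpha,\Lambda>0$,
\[
F(T)=E(0)-\frac32\,T\ln\frac{mT}{2\pi}+\Big(15\gamma m^2+\frac{\pi\alpha}{3m}\Big)T^2+O(T^{9/4}).
\]
In particular, $m=\lim_{\beta\to\infty}2\pi\beta\,\big(e^{\beta E(0)}Z(\beta)\big)^{2/3}$.
\end{corollary}

\begin{proof}
By \eqref{shell} below, the region $|P|\ge T^{2/5}$ makes an exponentially small relative contribution to the integral in \eqref{def-F}. In the remaining region we insert Proposition~\ref{prop-mass}. The Maxwell average of $|P|^4$ is $15m^2T^2$, so
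\[
F_\sh(T)=E(0)-\tfrac32T\ln(mT/2\pi)+15\gamma m^2T^2+O(T^{7/3}).
\]
Now apply Theorem~\ref{thm-main}.
\end{proof}

\section{Main technical estimates}\label{sec-tech}

\noindent
We write $O(\sigma^{a-})$ for a quantity that is $O(\sigma^{a-\delta})$ for every $\delta>0$. We set $B_\sigma(P):=H_\sigma(P)-E_\sigma(0)$, which is non-negative by (H2), and make constant use of
\begin{equation}\label{shift}
H_\sigma(P+Q)=H_\sigma(P)+Q\cdot v_\sigma(P)+\tfrac12Q^2 .
\end{equation}

\begin{lemma}\label{le-apriori}
For all $\sigma\ge0$, $P,Q\in\R^3$, unit vectors $e\in\R^3$, and $\eta,\eta'$ in the form domain,
\begin{gather}
c\min\{P^2,|P|\}\le E_\sigma(P)-E_\sigma(0)\le\tfrac12P^2,\label{shell}\\
|\sps{\eta}{e\cdot v_\sigma(P)\eta'}|\le\|B_\sigma(P)^{1/2}\eta\|\,\|\eta'\|+\|\eta\|\,\|B_\sigma(P)^{1/2}\eta'\|,\label{vel}\\
\|B_\sigma(P+Q)^{1/2}\eta\|\le\|B_\sigma(P)^{1/2}\eta\|+2^{-1/2}|Q|\,\|\eta\|,\label{lip}\\
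E_\sigma(P-Q)\ge E_\sigma(P)-|P|\,|Q| .\label{landau}
\end{gather}
\end{lemma}

\begin{proof}
We omit the subscript $\sigma$. The upper bound in \eqref{shell} follows from $H(P)+H(-P)=2H(0)+P^2$. By \eqref{shift} and $B(P\mp se)\ge0$,
\begin{equation}\label{vel0}
\pm e\cdot v(P)\le B(P)/s+s/2,\qquad s>0 .
\end{equation}
Let $\eta,\eta'$ be normalized, and let $y,y'$ be the corresponding expectations of $B(P)$. Then
\[
|\sps{\eta}{e\cdot v\,\eta'}|^2\le\inf_{s>0}\Big(\frac ys+\frac s2\Big)\Big(\frac{y'}s+\frac s2\Big)=\tfrac12\big(\sqrt y+\sqrt{y'}\big)^2 .
\]
This gives \eqref{vel} and, with \eqref{shift}, also \eqref{lip}. By \eqref{lip}, the function $h:=(2E-2E(0))^{1/2}$ has Lipschitz constant one. Since $h(P)\le|P|$, we obtain \eqref{landau}.

It remains to prove the lower bound in \eqref{shell}. Taking expectations in $P=v(P)+\Pf-a(G_\sigma)-a^*(G_\sigma)$, we find $|P|\le C(E(P)+1)$. As $E(0)\le\|G\|^2/2$, the bound holds for $|P|$ larger than some constant. For smaller $P$ it then follows from
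\begin{equation}\label{nP}
E(nP)-E(0)\le n^2\big(E(P)-E(0)\big),\qquad n\in\mathbb N .
\end{equation}
To prove \eqref{nP} we use (H2). Let $\psi_1=\sum_jr_je^{i\theta_j}1_{U_j}$ be a normalized simple function, with $r_j\ge0$ and disjoint sets $U_j$, and put $\psi_n:=\sum_jr_je^{in\theta_j}1_{U_j}$ for $n\ge0$. Set $d_n:=1-\sps{\psi_n}{e^{-tB(nP)}\psi_n}\ge0$. Then
\[
d_n=d_0+e^{tE(0)}\sum_{i,j}r_ir_j\,\mathbf E\Big[\sps{1_{U_i}}{\mathcal K_t1_{U_j}}\big(1-\cos n(P\cdot X_t+\theta_j-\theta_i)\big)\Big].
\]
Since $1-\cos n\theta\le n^2(1-\cos\theta)$, we have $d_n\le n^2d_1$. Simple functions are dense, so $1-e^{-t(E(nP)-E(0))}\le n^2(1-e^{-t(E(P)-E(0))})$. Now let $t\downarrow0$.
\end{proof}

\noindent
The proofs of \eqref{vel} and \eqref{lip} apply to any family of operators that obeys \eqref{shift}, provided $E_\sigma(0)$ is replaced by a lower bound for the whole family.

The next lemma shows that soft photons are a small perturbation, however large $\alpha$ is. We fix a small $\sigma_*>0$, which may be decreased finitely many times. Whenever $E_\sigma(P)$ is a simple eigenvalue with normalized eigenvector $\psi$, we let
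\begin{equation}\label{def-rho}
\rho_{P,k}:=\text{spectral measure of }H_\sigma(P-k)-E_\sigma(P)\text{ in }\ve(k)\cdot v_\sigma(P)\psi .
\end{equation}

\begin{lemma}\label{le-soft}
Let $0\le\tau<\sigma\le\sigma_*$, $|P|\le1/2$, and $S:=\{\tau\le|k|<\sigma\}$.

\smallskip\noindent
(a) We have $|E_\tau(P)-E_\sigma(P)|\le C\sigma(\sigma+P^2)$.

\smallskip\noindent
(b) Assume in addition that $P^2\le\sigma$ and $\tau\ge\sigma^{4/3}$, and that $E_\sigma(P)$ is a simple eigenvalue with a gap of at least $\sigma/5$ above it. Then $E_\tau(P)$ is a simple eigenvalue, the two ground state projections differ by $O(\sigma/\sqrt\tau)$ in norm, and
\[
E_\tau(P)-E_\sigma(P)=\int_S|G(k)|^2\Big(\frac12-\int\frac{d\rho_{P,k}(\omega)}{\omega+|k|}\Big)dk+O(\sigma^3/\sqrt\tau).
\]
\end{lemma}

\begin{proof}
We view $\eta\in\Fock_\tau$ as a sequence of $\Fock_\sigma$-valued functions $\eta_n(k_1,\dots,k_n)$ of momenta in $S$. Taking $\Fock_\sigma$-norms pointwise gives a vector $|\eta|$ in the Fock space over $S$. For fixed $k_1,\dots,k_n$ put $Q:=P-\sum_ik_i$. Let $v^0$ act as $v_\sigma(Q)$, and let $\Delta$ act as $H_\sigma(Q)-E_\sigma(P)+\sum_i|k_i|$. With $s:=\sigma+P^2$, Lemma~\ref{le-apriori} gives
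\begin{equation}\label{Delta}
\Delta\ge\tfrac12\textstyle\sum_i|k_i|,\qquad B_\sigma(Q)\le\Delta+s .
\end{equation}
Let $G_S:=G1_S$. Since $k\cdot G(k)=0$, we have $H_\tau(P)-E_\sigma(P)=\Delta+W_1+W_2$, where
\[
W_1:=2\Re\,v^0\cdot a(G_S),\qquad W_2:=\tfrac12\big(a(G_S)+a^*(G_S)\big)^2 .
\]
We estimate $\sps{\eta_n}{G(k)\cdot v_\sigma(Q)\,\eta'_{n+1}(k,\cdot)}$ by \eqref{vel}. By \eqref{lip} and \eqref{Delta}, pointwise,
\[
\|B_\sigma(Q)^{1/2}\eta'_{n+1}\|\le\|(\Delta^{1/2}\eta')_{n+1}\|+2\sqrt s\,\|\eta'_{n+1}\| .
\]
Integrating, summing over $n$, and using \eqref{standard} and \eqref{Delta}, we get
\begin{align}
|\sps{v^0\eta}{a(G_S)\eta'}|
&\le\big\langle|(\Delta+s)^{1/2}\eta|+2\sqrt s\,|\eta|,\;a(|G_S|)|\eta'|\big\rangle\notag\\
&\quad+\big\langle a^*(|G_S|)|\eta|,\;|\Delta^{1/2}\eta'|\big\rangle\notag\\
&\le C\sqrt\sigma\,\|(\Delta+s)^{1/2}\eta\|\,\|\Delta^{1/2}\eta'\| .\label{key}
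\end{align}
Furthermore, $0\le W_2\le C\sigma(\Delta+\sigma)$.

(a): By \eqref{key}, $\Delta+W_1\ge\frac12\Delta-C\sigma(\Delta+s)\ge-C\sigma s$ if $\sigma_*$ is small. Trial vectors in $\Fock_\sigma$ give $E_\tau(P)\le E_\sigma(P)+\|G_S\|^2/2$, and $\|G_S\|^2\le C\sigma^2$.

(b): Let $\Psi:=\psi\otimes\Omega$, $z:=E_\tau(P)-E_\sigma(P)=O(\sigma^2)$, and $\theta:=\sigma/\sqrt\tau\le\sigma^{1/3}$. We have $\Delta\Psi=0$, and $\Delta\ge\tau/5$ on $\Psi^\perp$. Hence the compression $M$ of $\Delta+W_1+W_2-z$ to $\Psi^\perp$ satisfies $(1-C\theta)\Delta\le M\le(1+C\theta)\Delta$. For $\eta\perp\Psi$,
\[
|\sps{\eta}{W_1\Psi}|\le C\sigma\|\Delta^{1/2}\eta\|,\qquad
|\sps{\eta}{W_2\Psi}|\le C\sigma\theta\|\Delta^{1/2}\eta\| .
\]
Let $\xi$ be the projection of $(W_1+W_2)\Psi$ onto $\Psi^\perp$. Since $M$ is invertible and $H_\tau(P)-E_\tau(P)$ is not, the Schur complement vanishes. Thus the ground state is unique and proportional to $\Psi-M^{-1}\xi$, where $\|M^{-1}\xi\|\le C\theta$, and
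\[
z=\tfrac12\|G_S\|^2-\sps{\xi}{M^{-1}\xi}
=\tfrac12\|G_S\|^2-\|\Delta^{-1/2}W_1\Psi\|^2+O(\sigma^2\theta).
\]
The only non-zero component of $W_1\Psi$ is $(W_1\Psi)_1(k)=G(k)\cdot v_\sigma(P)\psi$. This gives the asserted formula.
\end{proof}

\noindent
We now establish the gap. The photon bound in the following proof is known for ground states \cite{HS}, and the compactness argument is of the type introduced in \cite{Ge,GLL}. As in \cite{KM}, the estimates have to hold uniformly on a low-energy spectral subspace of the fiber Hamiltonian.

\begin{lemma}\label{le-gap}
For $0<\sigma\le\sigma_*$, the spectral subspace $\mathcal M_\sigma$ of $B_\sigma(0)$ for the interval $[0,\sigma/2]$ is one-dimensional.
\end{lemma}

\begin{proof}
Let $R_k:=(B_\sigma(-k)+|k|)^{-1}$ and $v:=v_\sigma(0)$. For $\eta\in\mathcal M_\sigma$, the pull-through formula reads
\begin{equation}\label{pull}
a(k)\eta=R_k\,a(k)B_\sigma(0)\eta-R_k\,G(k)\cdot v\,\eta,\qquad\text{a.e. }|k|\ge\sigma .
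\end{equation}
We have $G(k)\cdot v=G(k)\cdot v_\sigma(-k)$. Hence \eqref{vel} and \eqref{lip} give, for normalized $\eta$,
\begin{equation}\label{pull2}
\|R_k\,G(k)\cdot v\,\eta\|\le|G(k)|\Big(\frac1{|k|^{1/2}}+\frac{\sqrt\sigma+|k|}{|k|}\Big)\le\frac{C|G(k)|}{|k|^{1/2}} .
\end{equation}
For a set $U$ of momenta, let $n(U)$ be the supremum of $(\int_U\|a(k)\eta\|^2dk)^{1/2}$ over all normalized $\eta\in\mathcal M_\sigma$. It is finite because $N\le\Hf/\sigma$. The operator $B_\sigma(0)$ maps $\mathcal M_\sigma$ into itself with norm at most $\sigma/2$, and $\|R_k\|\le1/\sigma$. So the first term in \eqref{pull} contributes at most $n(U)/2$, and
\begin{equation}\label{number}
n(U)^2\le C\int_U|G(k)|^2|k|^{-1}dk .
\end{equation}

Let $\sigma_j\downarrow0$ and let $\eta_j\in\mathcal M_{\sigma_j}$ be normalized. We claim that $\{\eta_j\}$ is precompact in $\Fock_0$. Fix $r>0$. By \eqref{number}, the expected number of photons outside the shell $\{r\le|k|\le\Lambda\}$ is at most $Cr$. On that shell, the first term in \eqref{pull} has $L^2$-norm $O(\sigma_j/r)$. By the resolvent identity, the functions $k\mapsto R_kv\eta_j$ are bounded and Lipschitz there, uniformly in $j$. Divide the shell into finitely many small cells, and let $p$ be the projection onto the span of the components of $G$ restricted to the cells. If the cells are small enough, \eqref{pull} yields
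\[
\limsup_j\sps{\eta_j}{d\Gamma(1-p)\eta_j}\le Cr .
\]
Thus $\eta_j$ is eventually within $C\sqrt r$ of the Fock space over the finite-dimensional range of $p$. Since $\sps{\eta_j}{N\eta_j}\le C$ and $r$ is arbitrary, the claim follows.

By Lemma~\ref{le-soft}(a), $\sps{\eta_j}{H(0)\eta_j}\le E_{\sigma_j}(0)+C\sigma_j\to E(0)$. So every limit point of $\{\eta_j\}$ is a normalized ground state of $H(0)$. If $\dim\mathcal M_{\sigma_j}\ge2$ for all $j$, then by (H3) we could choose all $\eta_j$ orthogonal to the ground states of $H(0)$, which is a contradiction.
\end{proof}

\noindent
Let $\Ball_\sigma:=\{P\in\R^3:|P|\le\sqrt\sigma/100\}$. By \eqref{vel0},
\begin{equation}\label{kato}
\pm e\cdot v_\sigma(0)\le\sigma^{-1/2}(B_\sigma(0)+\sigma).
\end{equation}
On the circle $|z|=\sigma/4$, Lemma~\ref{le-gap} gives $\|(B_\sigma(0)+\sigma)(B_\sigma(0)-z)^{-1}\|\le6$. Therefore the Neumann series for $(B_\sigma(0)+P\cdot v_\sigma(0)-z)^{-1}$ converges there, with ratio less than $1/2$, for all complex $P$ with $|P|\le\sqrt\sigma/25$. Together with the min-max principle this shows:

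\begin{enumerate}
\item[(A)] For $P\in4\Ball_\sigma$, $E_\sigma(P)$ is a simple eigenvalue with a gap of at least $\sigma/3$. Both $E_\sigma$ and the ground state projection $\Pi_\sigma$ extend analytically to the complex ball of the same radius, where they are bounded by $C$.
\end{enumerate}

Cauchy's estimates alone are too crude for our purposes. We use them in the following form.

\begin{lemma}\label{le-int}
Fix $r>0$ and $a\ge0$. Let $f$ be a Banach space valued analytic function, bounded by $C$ on the complex ball $|P|<2r\sqrt\sigma$ and by $C\sigma^a$ at its real points. Then $\nabla^nf(P)=O(\sigma^{(a-n/2)-})$ for real $P$ with $|P|\le r\sqrt\sigma$.
\end{lemma}

\begin{proof}
For a real unit vector $e$, apply the two-constants theorem to $t\mapsto f(P+te)$ on the upper and lower half of the disc $|t|<r\sqrt\sigma$. Given $\delta>0$, there is $r_\delta>0$, independent of $\sigma$, such that the diameter has harmonic measure at least $1-\delta$ for $|t|\le r_\delta\sqrt\sigma$. On this smaller disc $\|f(P+te)\|\le C\sigma^{a(1-\delta)}$. Cauchy's estimates and polarization complete the proof.
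\end{proof}

\noindent
From now on $\sigma$ is restricted to the values $2^{-n}\sigma_*$, $n\ge0$.

\begin{proposition}\label{prop-reg}
There exists $\mu\in(0,1]$ such that, uniformly for $P\in2\Ball_\sigma$,
\begin{align*}
\nabla\Pi_\sigma(P)&=O(\sigma^{0-}),&\nabla^2E_\sigma(P)&=\mu\mathbf 1+O(\sigma^{1-}),\\
\nabla E_\sigma(P)&=\mu P+O(\sigma^{3/2-}),&E_\sigma(P)&=E_\sigma(0)+\tfrac12\mu P^2+O(\sigma^{2-}).
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{le-soft}, $E_\sigma-E_{2\sigma}=O(\sigma^2)$ and $\Pi_\sigma-\Pi_{2\sigma}=O(\sqrt\sigma)$ on $4\Ball_\sigma$. By (A) and Lemma~\ref{le-int}, on $2\Ball_\sigma$,
\[
\nabla^n(E_\sigma-E_{2\sigma})=O(\sigma^{(2-n/2)-}),\qquad
\nabla(\Pi_\sigma-\Pi_{2\sigma})=O(\sigma^{0-}).
\]
Summing over the scales between $\sigma$ and $\sigma_*$ shows that $\nabla^4E_\sigma$ and $\nabla\Pi_\sigma$ are $O(\sigma^{0-})$. Summing over the scales below $\sigma$ shows that $\nabla^2E_\sigma(0)=\mu\mathbf 1+O(\sigma^{1-})$ for some $\mu$, and $0<\mu\le1$ by \eqref{shell}. Since $E_\sigma$ is even, Taylor's formula gives the remaining assertions.
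\end{proof}

\noindent
We can now describe the measures \eqref{def-rho}. The first identity in \eqref{rho2} is the sum rule that turns the bare mass into the renormalized one.

\begin{proposition}\label{prop-rho}
For $P\in\Ball_\sigma$ and $0<|k|\le\sigma$, we have $\rho_{P,k}=p\,\delta_{\omega_0}+\rho'$, where $\rho'$ is supported in $[\sigma/6,\infty)$ and
\begin{gather}
|\omega_0|\le C|k|\sqrt\sigma,\qquad p=\mu^2(\ve(k)\cdot P)^2+O(\sigma^{3/2-}),\label{rho1}\\
\int\frac{d\rho'(\omega)}{\omega}=\frac{1-\mu}2+O(\sqrt\sigma),\qquad
\int\frac{d\rho'(\omega)}{\omega^2}=O(\sigma^{0-}).\label{rho2}
\end{gather}
\end{proposition}

\begin{proof}
Let $Q:=P-k\in2\Ball_\sigma$, $\ve:=\ve(k)$, and $u:=\ve\cdot v_\sigma(P)=\ve\cdot v_\sigma(Q)$. Let $K:=H_\sigma(Q)-E_\sigma(Q)$, with reduced resolvent $R$. By Proposition~\ref{prop-reg} we can choose normalized ground states $\psi$ at $P$ and $\psi'$ at $Q$ so that $d:=\psi-\psi'$ has norm $O(\sigma^{1-})$. Analytic perturbation theory at $Q$ gives
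\begin{gather*}
\sps{\psi'}{u\psi'}=\ve\cdot\nabla E_\sigma(Q),\qquad
\|Ru\psi'\|=\|(\ve\cdot\nabla\Pi_\sigma(Q))\psi'\|,\\
2\|R^{1/2}u\psi'\|^2=1-(\ve\cdot\nabla)^2E_\sigma(Q).
\end{gather*}
The ground state $\psi'$ contributes an atom at $\omega_0=E_\sigma(Q)-E_\sigma(P)$ of weight $p=|\sps{u\psi'}{\psi}|^2$. Since $\|u\psi'\|\le C$ and $\ve\cdot Q=\ve\cdot P$, we obtain \eqref{rho1}.

Next, by \eqref{shift},
\[
\sps{d}{Kd}=\sps{\psi}{K\psi}=E_\sigma(P)-k\cdot\nabla E_\sigma(P)+\tfrac12k^2-E_\sigma(Q)=O(\sigma^2).
\]
As $B_\sigma(Q)\le K+\sigma$, this gives $\|B_\sigma(Q)^{1/2}d\|\le C\sigma$. Now \eqref{vel} and $\|R\|\le C/\sigma$ imply $\|R^{1/2}ud\|\le C\sqrt\sigma$ and $\|Rud\|\le C$. Consequently,
\[
\|R^{1/2}u\psi\|^2=\tfrac12(1-\mu)+O(\sqrt\sigma),\qquad\|Ru\psi\|=O(\sigma^{0-}).
\]
On the orthogonal complement of $\psi'$ we have $K+\omega_0=(1+O(\sqrt\sigma))K$, and the assertions on $\rho'$ follow.
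\end{proof}

\section{The zero temperature case}\label{sec-zero}

\noindent
In this section we compute the effect of the modes below $\sigma$ on the mass shell and on $F_\sh$. By Proposition~\ref{prop-rho},
\[
\frac12-\int\frac{d\rho_{P,k}(\omega)}{\omega+|k|}
=\frac\mu2-\frac{\mu^2(\ve(k)\cdot P)^2}{|k|}+\frac{O(\sigma^{3/2-})}{|k|}.
\]
We insert this into Lemma~\ref{le-soft}(b) and use \eqref{radial}. With $b:=2\alpha\mu^2/(3\pi)$ we get, for $P\in\Ball_\sigma$ and $\sigma^{4/3}\le\tau\le\sigma/2$,
\begin{equation}\label{step}
E_\tau(P)-E_\sigma(P)=\frac{\alpha\mu}{2\pi}(\sigma^2-\tau^2)-b(\sigma-\tau)P^2+O(\sigma^{5/2-})+O(\sigma^3/\sqrt\tau).
\end{equation}
We choose $\tau=\sigma^{4/3}$ and bound $E(P)-E_\tau(P)$ by Lemma~\ref{le-soft}(a). This yields
\begin{equation}\label{remove}
E(P)=E_\sigma(P)+\frac{\alpha\mu}{2\pi}\sigma^2-b\sigma P^2+O(\sigma^{7/3}),\qquad P\in\Ball_\sigma .
\end{equation}

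\begin{proof}[Proof of Proposition~\ref{prop-mass}]
Take $\tau=\sigma/2$ in \eqref{step}. The remainder is $O(\sigma^{5/2-})$, and it is analytic and bounded by (A). By Lemma~\ref{le-int}, its $n$-th derivatives are $O(\sigma^{(5-n)/2-})$ on $\frac12\Ball_\sigma$. Summing over the scales below $\sigma$, we see that the quadratic and quartic Taylor terms of the radial function $E_\sigma$ are
\[
\big(\tfrac12\mu+b\sigma+O(\sigma^{3/2-})\big)P^2\quad\text{and}\quad\big(\gamma+O(\sigma^{1/2-})\big)|P|^4,
\]
for some $\gamma\in\R$. Summing over the scales above $\sigma$ gives $\nabla^5E_\sigma=O(\sigma^{0-})$ on $\frac12\Ball_\sigma$. Together with \eqref{remove}, Taylor's formula now shows that
\[
E(P)-E(0)=\tfrac12\mu P^2+\gamma|P|^4+O(\sigma^{7/3}),\qquad P\in\tfrac12\Ball_\sigma .
\]
We choose $\sigma$ comparable to $P^2$ and set $m:=1/\mu$.
\end{proof}

\noindent
For the rest of the article, $T$ is small and $\sigma$ is the dyadic value with
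\begin{equation}\label{def-sigma}
T^{29/30}\le\sigma<2T^{29/30}.
\end{equation}
Then $\beta\sigma\ge T^{-1/30}$, while $\sigma^{7/3}$ and $\beta\sigma^{7/2}$ are $O(T^{9/4})$. We write $O(T^\infty)$ for terms that decay faster than every power of $T$, and put
\[
F_\sigma(T):=-T\ln\int_{\Ball_\sigma}e^{-\beta E_\sigma(P)}\frac{d^3P}{(2\pi)^3}.
\]
Let $\langle\cdot\rangle$ denote the average over $\Ball_\sigma$ with weight $e^{-\beta E_\sigma}$. By Proposition~\ref{prop-reg}, this weight is Gaussian up to a factor $1+\beta\,O(\sigma^{2-})$. Hence
\begin{equation}\label{maxwell}
\langle P_iP_j\rangle=\delta_{ij}\,T/\mu+O(\sigma^{2-}).
\end{equation}

\begin{lemma}\label{le-Fsh}
We have
\[
F_\sh(T)=F_\sigma(T)+\frac{\alpha\mu}{2\pi}\sigma^2-\frac{2\alpha\mu}{\pi}\sigma T+O(T^{9/4}).
\]
\end{lemma}

\begin{proof}
By \eqref{shell}, restricting the integral in \eqref{def-F} to $\Ball_\sigma$ changes $F_\sh$ by $O(T^\infty)$. We insert \eqref{remove}. Since $\beta b\sigma P^2=O(\beta\sigma^2)$ is small on $\Ball_\sigma$,
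\[
-T\ln\langle e^{\beta b\sigma P^2}\rangle=-b\sigma\langle P^2\rangle+O(\beta\sigma^4).
\]
It remains to use \eqref{maxwell} and $3b/\mu=2\alpha\mu/\pi$.
\end{proof}

\section{The positive temperature case}\label{sec-pos}

\noindent
By Lemma~\ref{le-volume} it suffices to prove Theorem~\ref{thm-main} for $Z_L$ with $L:=T^{-50}$. Let $\HH^L_\sigma$ be the operator $\HH^L$ with the modes $|k|<\sigma$ deleted, and let $v=-i\nabla_x+A(x)$ now denote its velocity. It is unitarily equivalent to the direct sum, over $P\in(2\pi/L)\Z^3$, of fiber Hamiltonians $H^L_\sigma(P)$. These are defined like $H_\sigma(P)$ and make sense for all $P\in\R^3$. We denote their lowest eigenvalues by $E^L_\sigma(P)$.

Lemma~\ref{le-transfer} states that
\begin{equation}\label{shellL}
E^L_\sigma(P)\ge E_\sigma(0)+c\min\{P^2,|P|\}-T^{10},\qquad P\in\R^3,
\end{equation}
that $|E^L_\sigma-E_\sigma|\le T^{10}$ on $4\Ball_\sigma$, and that (A) and Propositions~\ref{prop-reg} and~\ref{prop-rho} hold for $H^L_\sigma$, with the same $\mu$.

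We first show that the modes above $\sigma$ are frozen. The gap alone does not imply this, because the number of states below a fixed energy is too large. We also need a bound on the photon number. Let $\KK:=\HH^L_\sigma-E_\sigma(0)$, and let $\Pi$ be the projection onto the ground states of the fibers with $P\in\Ball_\sigma$.

\begin{lemma}\label{le-trace}
We have $\KK\ge\frac12\sigma N-C\sigma$. Moreover, $\Tr[(1-\Pi)e^{-s\KK}]=O(T^\infty)$, uniformly in $s\ge\beta/4$.
\end{lemma}

\begin{proof}
The operators $\widehat H(P):=H^L_\sigma(P)-\sigma N/2$ are fiber Hamiltonians with the photon dispersion $|k|-\sigma/2\ge|k|/2$. They have compact resolvents. Their lowest eigenvalue is continuous in $P$ and tends to infinity with $|P|$. Let $\hat e$ be its minimum, attained at $P_*$ with a normalized eigenvector $\phi$. The bounds \eqref{vel} and \eqref{lip} hold with $B(P)=\widehat H(P)-\hat e$. With $a(k):=(L/2\pi)^{3/2}a_k$, the pull-through formula is
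\[
a(k)\phi=-\big(\widehat H(P_*-k)-\hat e+|k|-\sigma/2\big)^{-1}G(k)\cdot v\,\phi .
\]
As in \eqref{pull2}, we get $\sps{\phi}{N\phi}\le C\int_L|G|^2|k|^{-1}dk\le C$. Therefore
\[
\hat e\ge E^L_\sigma(P_*)-C\sigma\ge E_\sigma(0)-C'\sigma ,
\]
which is the first assertion.

On the range of $1-\Pi$ we have $\KK\ge c\sigma$, by (A) and \eqref{shellL}. A convex combination of this bound, the first assertion, and \eqref{shellL} gives, as forms on that range,
\[
\KK\ge c\big(\sigma+\sigma N+\min\{P^2,|P|\}\big).
\]
There are at most $CL^3$ modes. By the min-max principle, the trace is therefore at most $CL^3e^{-cs\sigma}(1-e^{-cs\sigma})^{-CL^3}=O(T^\infty)$.
\end{proof}

\noindent
Replacing the sum over $P$ by an integral, we obtain, for $s\in\{\beta/2,\beta\}$,
\begin{equation}\label{hard}
L^{-3}\Tr e^{-s\KK}=(1+O(T^3))\int_{\Ball_\sigma}e^{-s(E_\sigma(P)-E_\sigma(0))}\frac{d^3P}{(2\pi)^3}.
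\end{equation}
By \eqref{shell}, the right hand side lies between $cT^{3/2}$ and $CT^{3/2}$. Likewise, \eqref{maxwell} remains valid for the average $\langle\cdot\rangle_L$ over the lattice points in $\Ball_\sigma$ with weight $e^{-\beta E^L_\sigma}$.

We split $q_L=q_<+q_>$ in \eqref{FK} into the contributions of $|k|<\sigma$ and $|k|\ge\sigma$. Let $\EE$ denote expectation in the probability measure proportional to $e^{-q_>}d\mathcal W$. The partition function of the free modes with $\sigma\le|k|\le\Lambda$ is $1+O(T^\infty)$. Thus \eqref{FK} and \eqref{hard} yield
\begin{equation}\label{split}
-T\ln Z_L(\beta)=F_\sigma(T)-T\ln\EE[e^{-q_<}]+O(T^4).
\end{equation}

To study $q_<$ we add a classical vector potential. Let $f_t$, $0\le t\le\beta$, be real, smooth, divergence free vector fields on the torus with $|f_t|\le1$. Assume that $f_t=f^{(j)}$ on consecutive time intervals of lengths $t_j$. Put $\KK(z,f):=\KK+zf\cdot v+z^2f^2/2$. For real $z$, the Feynman-Kac-It\^o formula gives
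\begin{equation}\label{FKI}
\EE\Big[\exp\Big(iz\int_0^\beta f_t(x_t)\cdot dx_t\Big)\Big]
=\frac{\Tr\prod_je^{-t_j\KK(z,f^{(j)})}}{\Tr e^{-\beta\KK}} ,
\end{equation}
with a time-ordered product.

\begin{lemma}\label{le-var}
We have $\EE[q_<^2]\le C\beta^2\sigma^4$.
\end{lemma}

\begin{proof}
Let $I$ be one of the two halves of $[0,\beta]$, and suppose that $f_t=0$ for $t\notin I$. Then both sides of \eqref{FKI} are entire in $z$. For the left side, note that the law of the path on $I$ has a bounded density with respect to that of a Brownian motion. For the right side, note that $\KK(z,f)$ is an analytic family of sectorial forms and that one factor is the trace class operator $e^{-\beta\KK/2}$.

For $z=-is$, $s\in\R$, the real part of $\KK(z,f)$ is $\KK-s^2f^2/2\ge-T^{10}-s^2/2$. We estimate the factors belonging to $I$ in operator norm and use \eqref{hard}:
\[
\EE\Big[\exp\Big(s\int_If_t(x_t)\cdot dx_t\Big)\Big]\le2e^{s^2\beta/4}\,\frac{\Tr e^{-\beta\KK/2}}{\Tr e^{-\beta\KK}}\le Ce^{s^2\beta/4}.
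\]
By approximation with step functions and Fatou's lemma, this extends to the real and imaginary parts of $e^{i(k\cdot x-\nu t)}\ve(k)$. Taking $s=\pm\beta^{-1/2}$ we get $\EE|Y_\nu(k)|^4\le C\beta^2$ for all $k$ and $\nu$. By Minkowski's inequality and \eqref{def-D},
\[
\EE[q_<^2]^{1/2}\le C\beta\int_L1_{\{|k|<\sigma\}}|G(k)|^2D_k(0)\,dk\le C\beta\sigma^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{le-mean}
We have
\[
T\,\EE[q_<]=\frac{\pi\alpha\mu}3T^2+\frac{\alpha\mu}{2\pi}\sigma^2-\frac{2\alpha\mu}\pi\sigma T+O(\beta\sigma^{7/2}).
\]
\end{lemma}

\begin{proof}
Let $0<|k|<\sigma$, $J:=e^{-ik\cdot x}\ve(k)\cdot v$, and
\[
\Gamma_k(t):=\Tr\big[e^{-(\beta-t)\KK}J^*e^{-t\KK}J\big]\big/\Tr e^{-\beta\KK}.
\]
Spatial inversion leaves $\KK$ invariant and maps $J$ to $-J^*$. Hence $\Gamma_k(\beta-t)=\Gamma_k(t)$. We expand \eqref{FKI} to second order in $z$ by Duhamel's formula. We then let $f_t$ tend to the real and to the imaginary part of $e^{i(k\cdot x-\nu t)}\ve(k)$, and add the two results. This gives
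\[
T\,\EE|Y_\nu(k)|^2=1-\int_0^\beta\cos(\nu t)\,\Gamma_k(t)\,dt .
\]
Summing over $\nu$ with the help of \eqref{def-D}, we obtain
\begin{equation}\label{mean}
T\,\EE[q_<]=\int_L1_{\{|k|<\sigma\}}|G(k)|^2\Big(\frac{D_k(0)}2-\int_0^{\beta/2}D_k(t)\Gamma_k(t)\,dt\Big)dk .
\end{equation}

Let $t\le\beta/2$. Since $J^*e^{-t\KK}J\le2J^*J\le4\HH^L_\sigma$, Lemma~\ref{le-trace} allows us to replace $e^{-(\beta-t)\KK}$ by $\Pi e^{-(\beta-t)\KK}$. The operator $J$ maps the fiber $P$ to the fiber $P-k$ and acts as $\ve(k)\cdot v$. Therefore
\[
\Gamma_k(t)=\Big\langle\int e^{-t\omega}d\rho_{P,k}(\omega)\Big\rangle_L+O(T^\infty),
\]
where $\rho_{P,k}$ is now formed with $H^L_\sigma$. We apply Proposition~\ref{prop-rho} and the elementary facts
\[
\int_0^{\beta/2}D_k(t)\,dt=\frac1{|k|},\qquad|D_k'(t)|\le|k|,\qquad D_k(t)\le\frac{3\sigma}{|k|}.
\]
For the atom we have $p=O(\sigma)$ and $e^{-t\omega_0}=1+O(\beta\sigma^{3/2})$. By \eqref{rho1} and \eqref{maxwell}, its contribution to the $t$-integral in \eqref{mean} is
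\[
\big(\mu T+O(\beta\sigma^{5/2})\big)/|k| .
\]
For $\omega\ge\sigma/6$, an integration by parts gives
\[
\int_0^{\beta/2}D_k(t)e^{-t\omega}dt=\frac{D_k(0)}\omega\big(1+O(T^\infty)\big)+O\Big(\frac{|k|}{\omega^2}\Big).
\]
By \eqref{rho2}, $\rho'$ thus contributes $\frac12(1-\mu)D_k(0)+O(\sigma^{3/2})/|k|$. Altogether, the bracket in \eqref{mean} equals
\[
\mu\Big(\frac12+\frac1{e^{\beta|k|}-1}-\frac T{|k|}\Big)+\frac{O(\beta\sigma^{5/2})}{|k|}.
\]
Replacing the Riemann sum by an integral costs $O(L^{-1/4})$. By \eqref{radial},
\[
T\,\EE[q_<]=\frac{2\alpha\mu}\pi\int_0^\sigma\Big(\frac r2+\frac r{e^{\beta r}-1}-T\Big)dr+O(\beta\sigma^{7/2}).
\]
Finally, $\int_0^\sigma r(e^{\beta r}-1)^{-1}dr=\pi^2T^2/6+O(T^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $q_<\ge0$, we have $|e^{-q_<}-1+q_<|\le q_<^2/2$. As $\beta\sigma^2\to0$, Lemma~\ref{le-var} implies
\[
-T\ln\EE[e^{-q_<}]=T\,\EE[q_<]+O(\beta\sigma^4).
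\]
We insert this and Lemma~\ref{le-mean} into \eqref{split}, and subtract the formula of Lemma~\ref{le-Fsh}. The term $F_\sigma(T)$ and the multiples of $\sigma^2$ and $\sigma T$ cancel. In view of \eqref{def-sigma} and $\mu=1/m$, what remains is
\[
-T\ln Z_L(\beta)-F_\sh(T)=\frac{\pi\alpha}{3m}T^2+O(T^{9/4}).
\]
Lemma~\ref{le-volume} extends this to all $L\ge T^{-50}$ and to $F(T)$.
\end{proof}

\appendix

\section{Finite volume approximations}

\noindent
Let $\kappa(k)$ be the point of $(2\pi/L)\Z^3$ nearest to $k$, with the same polarization index. For large $L$,
\begin{equation}\label{Gdiff}
\int(1+|k|^{-1})\,|G\circ\kappa-G|^2\,dk\le CL^{-1/2}.
\end{equation}
Indeed, on the ball $|k|\le L^{-1/2}$, and on a shell of thickness $C/L$ about $|k|=\Lambda$, it suffices that both functions are bounded by $C|k|^{-1/2}$. Elsewhere in their support, the difference is at most $C|k|^{-1/2}\min\{1,(L|k_\perp|)^{-1}\}$.

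\subsection{The partition function}

\begin{lemma}\label{le-volume}
The limit in \eqref{def-Z} exists and is positive for every $\beta>0$. For large $\beta$ and all $L\ge\beta^{50}$, we have $Z_L(\beta)=(1+O(\beta^{-3}))Z(\beta)$.
\end{lemma}

\begin{proof}
Let $\mathbf E$ and $\|\cdot\|_p$ refer to the Brownian bridge from $0$ to $0$ in $\R^3$ of duration $\beta$. The functional $q_L$ is non-negative and translation invariant. Sorting the loops in \eqref{FK} by winding number, we thus get, for $L^2\ge\beta$,
\[
(2\pi\beta)^{3/2}Z_L(\beta)=\mathbf E[e^{-q_L}]+O(e^{-L^2/(2\beta)}).
\]
Define $q$ like $q_L$, with $\int dk$ in place of $\int_Ldk$. Then $q_L$ is obtained from $q$ by substituting $\kappa(k)$ for $k$ in the integrand.

The bridge has drift $-x_t/(\beta-t)$, and $\|x_t\|_p\le C\sqrt{p(\beta-t)}$. By the Burkholder and H\"older inequalities, for adapted $f$ and $p\ge2$,
\[
\Big\|\int_0^\beta f_t\cdot dx_t\Big\|_p\le C\sqrt{p\beta}\,\sup_t\|f_t\|_{2p}.
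\]
For $y_\nu(k):=|G(k)|\,Y_\nu(k)$, this gives $\|y_\nu(k)\|_{2p}\le C\sqrt{p\beta}\,|G(k)|$ and
\[
\|y_\nu(\kappa(k))-y_\nu(k)\|_{2p}\le C\sqrt{p\beta}\,\big(|G(\kappa(k))-G(k)|+|G(k)|\sqrt{p\beta}/L\big).
\]
For $|k|\ge L^{-1/2}$ we have $|w_\nu(\kappa(k))-w_\nu(k)|\le CL^{-1/2}w_\nu(k)$. For $|k|<L^{-1/2}$ we estimate the contributions to $q$ and $q_L$ separately. Summing over $\nu$ by \eqref{def-D} and using \eqref{Gdiff}, we arrive at
\[
\mathbf E[q]\le C\beta,\qquad\|q_L-q\|_p\le C(p\beta)^2L^{-1/4},\qquad\beta\ge1 .
\]
For $\beta<1$ the same holds with $\beta$-dependent constants. Hence $Z(\beta)=(2\pi\beta)^{-3/2}\mathbf E[e^{-q}]$, and $\mathbf E[e^{-q}]\ge e^{-\mathbf E[q]}>0$.

Now let $\beta$ be large and $L\ge\beta^{50}$. Markov's inequality with $p=\beta^2$ shows that $|q_L-q|\le\beta^{-3}$ outside an event of probability at most $e^{-\beta^2}$. This event is negligible, because $e^{-q},e^{-q_L}\le1$ and $\mathbf E[e^{-q}]\ge e^{-C\beta}$.
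\end{proof}

\subsection{The fiber Hamiltonians}

We use the familiar embedding of the discrete model by step functions; compare \cite{BFS}.

\begin{lemma}\label{le-transfer}
Let $T$ be small, $L=T^{-50}$, and $\sigma$ as in \eqref{def-sigma}. Then \eqref{shellL} holds, $|E^L_\sigma-E_\sigma|\le T^{10}$ on $4\Ball_\sigma$, and (A) and Propositions~\ref{prop-reg} and~\ref{prop-rho} hold for $H^L_\sigma$, with the same $\mu$.
\end{lemma}

\begin{proof}
We compare two families of operators in $\Fock_{\sigma/2}$. The first, $H'(P)=\frac12v'^2+\Hf$, has the coupling function $G_\sigma$, so that the photons with $|k|<\sigma$ are not coupled to the vector potential. By \eqref{shell},
\[
H'(P)\ge E_\sigma(0)+c\min\{P^2,|P|\}.
\]
By \eqref{landau}, on $4\Ball_\sigma$ its ground state energy and projection are $E_\sigma$ and $\Pi_\sigma$. At $P=0$ the gap is at least $\sigma/2$.

The second family, $\widetilde H(P)=\frac12\tilde v^2+\widetilde H_{\mathrm f}$, is obtained from the first by substituting $\kappa(k)$ for $k$ in $\Hf$, $\Pf$, and $G_\sigma$. Consider the functions that are constant on each cell with $\sigma\le|\kappa|\le\Lambda$ and vanish elsewhere. The Fock space over these functions reduces $\widetilde H(P)$, and the restriction is unitarily equivalent to $H^L_\sigma(P)$. On its orthogonal complement the spectrum has infinite multiplicity.

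Since $k\cdot G(k)=0$, the double commutator $\sum_j[v_j',[v_j',\Hf]]$ is a constant of modulus at most $C$. Hence $\Re\sps{v'^2\eta}{\Hf\eta}\ge-C\|\eta\|^2$ on the core of finite particle vectors with compact support. It follows that $\|\Hf(H'(P)+1)^{-1}\|\le C$. The same argument applies to $\widetilde H(P)$. By \eqref{Gdiff} and $N\le2\Hf/\sigma$,
\[
\|(\tilde v-v')\eta\|+\|(\widetilde H_{\mathrm f}-\Hf)\eta\|\le C\delta\,\|(\Hf+1)\eta\|,\qquad\delta:=L^{-1/4}/\sigma .
\]
Writing $\tilde v^2-v'^2=\tilde v\cdot(\tilde v-v')+(\tilde v-v')\cdot v'$ in the resolvent identity, we obtain
\[
\big\|(\widetilde H(P)+1)^{-1}-(H'(P)+1)^{-1}\big\|\le C\delta\le CT^{23/2},\qquad P\in\R^3 .
\]
This gives \eqref{shellL} for $|P|$ below any fixed constant. For large $|P|$ we use $|P|\le C(E^L_\sigma(P)+1)$, which is proved as in Lemma~\ref{le-apriori}.

It also follows that $\widetilde H(0)$ has a simple lowest eigenvalue with a gap of at least $\sigma/2-T^{10}$, and that $\widetilde H(P)\ge E_\sigma(0)-T^{10}$ for all $P$. Hence \eqref{kato} and the proof of (A) carry over to $\widetilde H$. Being simple, its lowest eigenvalue on $4\Ball_\sigma$ belongs to $H^L_\sigma(P)$. On $4\Ball_\sigma$ the ground state energies of the two families differ by $O(\delta)$, and the projections by $O(\delta/\sigma)$. Both differences are at most $T^{10}\le\sigma^{10}$. Lemma~\ref{le-int}, applied to these differences, transfers Proposition~\ref{prop-reg} to $H^L_\sigma$.

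Finally, the proof of Proposition~\ref{prop-rho} uses only (A), Proposition~\ref{prop-reg}, \eqref{shift}, and \eqref{vel}. The last of these holds for $H^L_\sigma$ with $B(P)=H^L_\sigma(P)-E_\sigma(0)+T^{10}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFS} V.~Bach, T.~Chen, J.~Fr\"ohlich, I.M.~Sigal, The renormalized electron mass in non-relativistic quantum electrodynamics, {\em J. Funct. Anal.} {\bf 243} (2007), 426--535.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, I.M.~Sigal, Quantum electrodynamics of confined nonrelativistic particles, {\em Adv. Math.} {\bf 137} (1998), 299--395.

\bibitem{Ba} G.~Barton, Blackbody radiation and the Lamb shift, {\em Phys. Rev. A} {\bf 5} (1972), 468.

\bibitem{BC} V.~Betz, D.~Castrigiano, Effective density of states for a quantum oscillator coupled to a photon field, {\em Commun. Math. Phys.} {\bf 301} (2011); arXiv:1002.4157.

\bibitem{CK} D.~Castrigiano, N.~Kokiantonis, Quantum oscillator in a non-self-interacting radiation field: Exact calculation of the partition function, {\em Phys. Rev. A} {\bf 35} (1987), 4122--4128.

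\bibitem{Ch} T.~Chen, Infrared renormalization in non-relativistic QED and scaling criticality, {\em J. Funct. Anal.} {\bf 254} (2008), 2555--2647.

\bibitem{DH} J.F.~Donoghue, B.R.~Holstein, Renormalization and radiative corrections at finite temperature, {\em Phys. Rev. D} {\bf 28} (1983), 340.

\bibitem{FW} J.W.~Farley, W.H.~Wing, Accurate calculation of dynamic Stark shifts and depopulation rates of Rydberg energy levels induced by blackbody radiation, {\em Phys. Rev. A} {\bf 23} (1981), 2397.

\bibitem{FLO} G.W.~Ford, J.T.~Lewis, R.F.~O'Connell, Quantum oscillator in a blackbody radiation field, {\em Phys. Rev. Lett.} {\bf 55} (1985), 2273.

\bibitem{FP} J.~Fr\"ohlich, A.~Pizzo, Renormalized electron mass in nonrelativistic QED, {\em Commun. Math. Phys.} {\bf 294} (2010), 439--470.

\bibitem{Fu} S.~Futakuchi, The effective mass of the Pauli-Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization, arXiv:2610.34125.

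\bibitem{Ge} C.~G\'erard, On the existence of ground states for massless Pauli-Fierz Hamiltonians, {\em Ann. Henri Poincar\'e} {\bf 1} (2000), 443--459.

\bibitem{GLL} M.~Griesemer, E.H.~Lieb, M.~Loss, Ground states in non-relativistic quantum electrodynamics, {\em Invent. Math.} {\bf 145} (2001), 557--595.

\bibitem{HS} D.~Hasler, O.~Siebert, Ground states for translationally invariant Pauli-Fierz models at zero momentum, {\em J. Funct. Anal.} {\bf 284} (2023); arXiv:2007.01250.

\bibitem{Hi} F.~Hiroshima, Fiber Hamiltonians in non-relativistic quantum electrodynamics, {\em J. Funct. Anal.} {\bf 252} (2007), 314--355.

\bibitem{HoHa} L.~Hollberg, J.L.~Hall, Measurement of the shift of Rydberg energy levels induced by blackbody radiation, {\em Phys. Rev. Lett.} {\bf 53} (1984), 230.

\bibitem{Kn} P.L.~Knight, Effects of external fields on the Lamb shift, {\em J. Phys. A} {\bf 5} (1972), 417.

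\bibitem{KM} M.~K\"onenberg, O.~Matte, On enhanced binding and related effects in the non- and semi-relativistic Pauli-Fierz models, {\em Commun. Math. Phys.} {\bf 323} (2013), 635--661.

\bibitem{Mi} P.~Milonni, Note on energy shifts of oscillators in blackbody radiation, arXiv:2510.20711.

\bibitem{Pi} A.~Pizzo, One-particle (improper) states in Nelson's massless model, {\em Ann. Henri Poincar\'e} {\bf 4} (2003), 439--486.

\bibitem{Pot} R.M.~Potvliege, Multipole blackbody radiation shift in Rydberg atoms, arXiv:2605.16100.

\bibitem{Si} B.~Simon, {\em Functional Integration and Quantum Physics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{Th} W.~Thirring, Radiative corrections in the non-relativistic limit, {\em Phil. Mag.} {\bf 41} (1950), 1193.

\end{thebibliography}

\end{document}
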